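\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\title{The stability threshold for 3D MHD equations around Couette flow at arbitrary magnetic Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\lo}{\xi^{\mathrm{lo}}}
\newcommand{\hi}{\xi^{\mathrm{hi}}}

\begin{document}
\maketitle

\begin{abstract}
We study the Couette flow $(y,0,0)$ in a uniform magnetic field $\alpha(\sigma,0,1)$ for the 3D MHD equations on $\mathbb{T}\times\mathbb{R}\times\mathbb{T}$, with no relation between the viscosity $\nu$ and the resistivity $\mu$. For every $\alpha\neq0$ and $\sigma\in\mathbb{R}$ we prove asymptotic stability, with enhanced dissipation and inviscid damping, for $H^N$ perturbations ($N\geq11$) of size $\nu^{\frac23}\mu^{\frac13}$ if $\nu\leq\mu$, and of size $\mu$ if $\mu\leq\nu$. At fixed resistivity the threshold exponent is therefore at most $\frac23$. For $\nu\neq\mu$, the previous result \cite{RZZ25} required perturbations of size $\min\{\nu,\mu\}$, a Diophantine slope $\sigma$, and a field strength that diverges as $\nu/\mu\to0$ or $\infty$.
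\end{abstract}

\section{Introduction}
We consider the incompressible MHD equations for $(x,y,z)\in\mathbb{T}\times\mathbb{R}\times\mathbb{T}$, where $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$:
\begin{equation*}
\left\{\begin{array}{l}
\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-\tilde b\cdot\nabla\tilde b-\nu\Delta\tilde u+\nabla\tilde p=0,\\
\partial_t\tilde b+\tilde u\cdot\nabla\tilde b-\tilde b\cdot\nabla\tilde u-\mu\Delta\tilde b=0,\\
\nabla\cdot\tilde u=\nabla\cdot\tilde b=0.
\end{array}\right.
\end{equation*}
The ratio of the viscosity $\nu$ to the resistivity $\mu$ is the magnetic Prandtl number. The pair $\tilde u=(y,0,0)$, $\tilde b=\alpha(\sigma,0,1)$ is a steady state. With $\partial_\sigma=\sigma\partial_x+\partial_z$, a perturbation $(u,b)$ of it solves
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_tu+y\partial_xu+u_2e_1-\alpha\partial_\sigma b-\nu\Delta u+\nabla p=b\cdot\nabla b-u\cdot\nabla u,\\
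\partial_tb+y\partial_xb-b_2e_1-\alpha\partial_\sigma u-\mu\Delta b=b\cdot\nabla u-u\cdot\nabla b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u^{in},b^{in}).
\end{array}\right.
\end{equation}
Our question is the two-parameter version, posed by Liss \cite{L20}, of the problem in \cite{BGM17}.

\textbf{Stability threshold}: For a given $N$, find exponents $\gamma_1,\gamma_2$ for which
\begin{equation*}
\|(u^{in},b^{in})\|_{H^N}\ll\nu^{\gamma_1}\mu^{\gamma_2}\ \Rightarrow\ \text{stability}.
\end{equation*}

For the Navier--Stokes equations the condition takes the form $\nu^\gamma$. In 2D, the exponent $\frac12$ of \cite{BVW18} was lowered to $\frac13$ in \cite{MZ22}. In 3D, the lift-up effect amplifies $x$-independent perturbations by a factor $\nu^{-1}$. Bedrossian, Germain and Masmoudi \cite{BGM17} proved $\gamma\leq\frac32$ on $\mathbb{T}\times\mathbb{R}\times\mathbb{T}$, and Wei and Zhang \cite{WZ21} proved $\gamma\leq1$. Smaller exponents are known when another effect, such as rotation \cite{CDW25}, weakens the lift-up.

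For 2D MHD, Dolce \cite{D24} obtained $\nu^{\frac23}$ when $\mu^3\lesssim\nu\leq\mu$, and Knobel \cite{K24} treated $\mu\leq\nu$. Wang and Zhang \cite{WZ26} covered all $\nu,\mu\in(0,1]$; for $\nu\leq\mu^3$ their threshold is $\nu^{\frac12}\mu^{\frac13}$. In restricted ranges of the parameters, the exponent $\frac13$ has since been reached, first up to a logarithm \cite{K25a} and then without it \cite{WYZ26}.

Much less is known in 3D. For $\nu=\mu$ and a strong field, Liss \cite{L20} proved $\gamma\leq1$ for Diophantine $\sigma$ and $\gamma\leq\frac43$ for general $\sigma$, and Wang, Xu and Zhang \cite{WXZ26} proved $\gamma\leq1$ for rational $\sigma$. For $\nu=\mu$, $\sigma=0$ and data with zero $x$-average, Knobel \cite{K25b} obtained $\frac56$. The case $\nu\neq\mu$ was studied by Rao, Zhang and Zi \cite{RZZ25}. They proved stability at size $\min\{\nu,\mu\}$ for Diophantine $\sigma$, provided
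\begin{equation}\label{strong}
|\alpha|\gg\frac{\nu+\mu}{\sqrt{\nu\mu}}.
\end{equation}
A similar condition appears in the remark on $\nu\neq\mu$ in \cite{WXZ26}. For a given field, \eqref{strong} confines $\nu/\mu$ to a compact subset of $(0,\infty)$. The general double limit, raised as an open problem in \cite{L20}, is thus not covered. It includes the regime $\nu\ll\mu$ of liquid metals.

In this paper we treat all $\nu,\mu\in(0,1]$ and all fields $\alpha(\sigma,0,1)\neq0$, and we go below the size $\min\{\nu,\mu\}$ in the exponent whenever $\mu\geq\nu^c$ with $c<1$. Put
\begin{equation*}
\lambda=\min\{\nu,\mu\},\qquad\Lambda=\max\{\nu,\mu\},\qquad V=(U,B)(t,X,Y,Z)=(u,b)(t,X+Yt,Y,Z).
\end{equation*}
We write $f_0$ for the average of $f$ in $X$, and $f_{\neq}=f-f_0$.

\begin{theorem}\label{thm1}
Let $0<\nu\leq\mu\leq1$, $\alpha\neq0$, $\sigma\in\mathbb{R}$, and let $N\geq11$ be an integer. There is $\epsilon_0>0$, depending only on $N$, $\sigma$ and $\min\{|\alpha|,1\}$, such that for all divergence-free data with
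\begin{equation*}
\|(u^{in},b^{in})\|_{H^N}=\epsilon\leq\epsilon_0\,\nu^{\frac23}\mu^{\frac13},
\end{equation*}
the solution of \eqref{mhd} is global, $\|V(t)\|_{H^{N-1}}\to0$ as $t\to\infty$, and for all $t\geq0$
\begin{subequations}\label{est}
\begin{align}
&\|V_{\neq}(t)\|_{H^{N-1}}+\jp{t}\|(U_2,B_2)_{\neq}(t)\|_{H^{N-3}}\lesssim\mu^{-\frac13}\epsilon\,e^{-\lambda^{1/3}t/8},\label{est1}\\
&\mu^{\frac13}\|V_0(t)\|_{H^{N-1}}+\|V_0(t)\|_{H^{N-3}}+\Lambda^{\frac12}\|\partial_ZV_0\|_{L^2(0,\infty;H^{N-5})}\lesssim\epsilon.\label{est2}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
For fixed $\mu$ and $\nu\to0$, the admissible size is $\nu^{\frac23}$ and the perturbation stays of order $\epsilon$. So any nonzero spanwise field component, however weak, brings the exponent below the value $1$ of \cite{WZ21}. The last term in \eqref{est2} shows that the $z$-dependent streaks are damped on the time scale of the larger diffusivity.
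\end{remark}

\begin{theorem}\label{thm2}
Let $0<\mu\leq\nu\leq1$, and let $\alpha,\sigma,N$ be as above. The conclusions of Theorem \ref{thm1} hold for all divergence-free data with $\|(u^{in},b^{in})\|_{H^N}=\epsilon\leq\epsilon_0\,\mu$.
\end{theorem}

\begin{remark}
The two smallness conditions can be written together as $\epsilon\leq\epsilon_0\lambda^{\frac23}\mu^{\frac13}$. For rational $\sigma$, the factor $\mu^{-\frac13}$ in \eqref{est1} is attained by the linearized system; see \eqref{lin} with $\omega=0$. The theorems give sufficient conditions, and we do not prove that the exponents are optimal. In the special setting of \cite{K25b}, the exponent obtained there is smaller than ours.
\end{remark}

\noindent\textbf{Idea of the proof}: We carry the strategy of \cite{WZ26} over to three dimensions. That strategy has three parts.
\begin{enumerate}
\item The Alfv\'en oscillation is used, through a mixed term in the energy \cite{D24}, only on a time--frequency window that depends on $\nu$ and $\mu$. The remaining growth is paid for by an unbounded multiplier, at the price $\mu^{\frac13}$.
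\item Derivatives in the transport term are paid for by the enhanced dissipation rate $(\lambda k^2)^{\frac13}$, which comes from \cite{DWZ21}.
\item The zero mode is measured at two levels. Its growth at the top level is offset by the inviscid damping of $(U_2,B_2)$.
\end{enumerate}

The new obstacle in 3D is the lift-up effect. Let $r$ be the size of a wave vector and $\omega$ its Alfv\'en frequency. If $\Lambda r^2\leq|\omega|$, the oscillation removes the lift-up as in \cite{L20}; we use the corrected velocity of \cite{K24} to see this. If $\Lambda r^2\geq|\omega|$, the wave is overdamped and the lift-up returns. It is then limited by the magnetic damping rate $\omega^2/(\Lambda r^2)$. In addition, $\omega$ can be arbitrarily small on modes that depend on $x$, so these must be estimated uniformly in $\omega$.

We collect all the resulting amplification in one multiplier $M$, and charge it to the source term in Duhamel's formula. The nonlinearity contains either a horizontal derivative, or a vertical derivative together with a factor $(U_2,B_2)$. The multiplier $M$ costs at most one derivative in the first case, and at most $\lambda^{-\frac23}$ in the second. In the second case the factor $(U_2,B_2)$ is integrable in time, by inviscid damping or by magnetic damping. To use this we take $L^\infty$ and $L^1$ norms in time at each fixed frequency, in the spirit of \cite{CL95,LL11}.

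\section{Preliminary}
\subsection{Notation}
We write $\jp{s}=(1+|s|^2)^{1/2}$. The constants in $\lesssim$ and $\approx$, and the constants $c,C,C_0$, depend only on $N$, $\sigma$ and $\min\{|\alpha|,1\}$. Frequencies are $\xi=(k,\eta,l)\in\mathbb{Z}\times\mathbb{R}\times\mathbb{Z}$, and $\int\mathrm{d}\xi$ includes the sums over $k$ and $l$. We set
\begin{equation*}
\xi_t=(k,\eta-kt,l),\quad r=|\xi_t|,\quad\kappa=\sqrt{k^2+l^2},\quad\omega=\alpha(\sigma k+l),\quad\vartheta=\frac{|k|}{\kappa}.
\end{equation*}
A frequency is a \emph{zero mode} if $k=0$, and a \emph{mean mode} if $\kappa=0$. For $k\neq0$, the critical time is $t_c=\eta/k$. We write $r_s$ for the value of $r$ at time $s$. Primes on symbols indicate evaluation at $\xi'$ or $\xi''$. Finally $V_j=(U_j,B_j)$ for $j=1,2,3$.

\subsection{Reformulation of the equations}
In the variables $(X,Y,Z)$ the gradient becomes $\nabla_L=(\partial_X,\partial_Y-t\partial_X,\partial_Z)$. We take the Fourier transform and omit the hats from now on. Then $U,B\perp\xi_t$, and the linearization of \eqref{mhd} reads
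\begin{equation}\label{lin}
\left\{\begin{array}{l}
\dot U=i\omega B-U_2e_1+2kr^{-2}U_2\,\xi_t-\nu r^2U,\\
\dot B=i\omega U+B_2e_1-\mu r^2B.
\end{array}\right.
\end{equation}
The constraint is preserved by \eqref{lin}. It implies
\begin{equation}\label{div}
|V_2|\leq\frac{\kappa}{r}|V|.
\end{equation}
The nonlinear system is \eqref{lin} with the source $\mathbb{P}F$. Here $\mathbb{P}$ is the orthogonal projection onto $\xi_t^\perp$ in each of the two vectors, and $F$ is the transform of
\begin{equation*}
(B\cdot\nabla_LB-U\cdot\nabla_LU,\ B\cdot\nabla_LU-U\cdot\nabla_LB).
\end{equation*}
Thus $F(t,\xi)=\int G(t,\xi',\xi'')\dd\xi'$ with $\xi''=\xi-\xi'$. The two vectors in $G$ are linear combinations of terms $(\xi_t\cdot f(\xi'))\,g(\xi'')$ with $f,g\in\{U,B\}$. In particular,
\begin{equation}\label{G}
|G|\lesssim\big(\kappa|V(\xi')|+r|V_2(\xi')|\big)|V(\xi'')|.
\end{equation}

\subsection{The Fourier multipliers}
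We use three frequency scales,
\begin{equation*}
R_\mu=(|k|/\mu)^{\frac13}\ \leq\ R_1=(|k|/\lambda)^{\frac13}\ \leq\ R_2=(\kappa/\lambda)^{\frac13}.
\end{equation*}
For $k\neq0$, the Orr mechanism and the stretching of the magnetic field are described by
\begin{equation*}
n=1+\frac{|\eta-kt|}{\kappa}\mathbf{1}_{t<t_c},\qquad M_0=\frac{\vartheta n}{(1+r/R_1)^2},\qquad M_1=\Big(1+\frac{R_\mu}{r}\Big)M_0.
\end{equation*}
For $k=0$ we set $M_0=M_1=0$. Note that $n\leq2r/\kappa$, and that $n\geq r/\kappa$ if $t\leq t_c$. The lift-up of overdamped waves is described by
\begin{equation*}
M_2=\Lambda\,\frac{r+R_\mu}{\kappa\,(1+r/R_2)^2},
\end{equation*}
with $M_2=0$ on mean modes. The main multipliers are
\begin{equation*}
M=1+M_1+M_2,\qquad w=1+\vartheta M_0.
\end{equation*}
For $\omega\neq0$, the overdamping ratio and the magnetic damping rate are
\begin{equation*}
\beta=\frac{\Lambda r^2}{|\omega|},\qquad\gamma=\frac{\Lambda r^2}{1+\beta^2}\approx\min\Big\{\Lambda r^2,\frac{\omega^2}{\Lambda r^2}\Big\}.
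\end{equation*}
On mean modes we set $\gamma=0$. The total damping rate is
\begin{equation*}
d=\lambda r^2+(\lambda k^2)^{\frac13}\quad\text{if }k\neq0,\qquad d=\lambda r^2+\gamma\quad\text{if }k=0.
\end{equation*}

\begin{lemma}\label{mult}
The following bounds hold.
\begin{enumerate}
\item[(a)] At all frequencies,
\begin{equation}\label{Ma}
\kappa M\lesssim r+R_\mu,\qquad rM_1\lesssim\vartheta^2\lambda^{-\frac23},\qquad rM_2\lesssim\Lambda\lambda^{-\frac23}.
\end{equation}
In particular $M(0,\xi)\lesssim\mu^{-\frac13}\jp{\xi}$, and $M\lesssim\jp{\xi}$ if $k=0$.
\item[(b)] Let $\xi=\xi'+\xi''$ with $k'=0$. If $k\neq0$, then $r\vartheta M_0\lesssim\jp{\xi'}^6r''w''$. If $k=l'=0$ and $l\neq0$, then $M\lesssim\jp{\xi'}^3M''$.
\item[(c)] If $k\neq0$, then $d\geq\lambda^{\frac13}$ and $r+R_\mu\lesssim\lambda^{-\frac23}d$.
\item[(d)] If $k=0$ and $l\neq0$, then
\begin{equation}\label{Md}
d\gtrsim\Lambda r^{-2},\qquad d\gtrsim(\lambda\Lambda)^{\frac12}|l|,\qquad Md\gtrsim\big(\Lambda+\min\{1,\beta\}\big)\frac{\kappa}{r}.
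\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first bound follows from $n\leq2r/\kappa$. For $i=1,2$ we have $r(r+R_\mu)(1+r/R_i)^{-2}\leq R_i^2$. It remains to note that $R_1^2/\kappa\leq\vartheta\lambda^{-\frac23}$ and $R_2^2/\kappa\leq\lambda^{-\frac23}$.

(b) In both cases $r,r'',\kappa,\kappa''\geq1$, and $|r-r''|,|\kappa-\kappa''|\leq|\xi'|$. Hence $r/r''$, $r''/r$ and $\kappa''/\kappa$ are $O(\jp{\xi'})$. For $k\neq0$, so is $n/n''$. Multiplying the factors gives the claims.

(c) Use $\lambda^{\frac23}r\leq\lambda r^2+\lambda^{\frac13}$ and $\lambda^{\frac23}R_\mu\leq(\lambda|k|)^{\frac13}$.

(d) Here $|\omega|\gtrsim\kappa=|l|\geq1$. If $\beta\leq1$, then $d\gtrsim\Lambda r^2\gtrsim\Lambda+\beta$, and all three bounds follow. If $\beta\geq1$, then $d\gtrsim\lambda r^2+\kappa^2/(\Lambda r^2)$, which gives the first two. For the third, either $r\geq R_2$ and $d\geq\lambda r^2\geq\kappa/r$, or $r\leq R_2$ and $M\gtrsim\Lambda r/\kappa$, so that again $Md\gtrsim\kappa/r$.
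\end{proof}

\section{Linear Problem}
The next two propositions hold for all $\nu,\mu\in(0,1]$. They concern solutions of \eqref{lin} at one frequency, with $U,B\perp\xi_t$, starting at an arbitrary time $\tau\geq0$. Set $\delta=\frac18$.

\begin{proposition}\label{linneq}
Let $k\neq0$. Then for $t\geq\tau$,
\begin{align*}
&w(t)|V(t)|\lesssim e^{-\frac14\int_\tau^td}\,M(\tau)|V(\tau)|,\\
&(\vartheta^2+\Lambda)\int_\tau^\infty e^{\delta\lambda^{1/3}(t-\tau)}|V_2(t)|\dd t\lesssim M(\tau)|V(\tau)|.
\end{align*}
\end{proposition}

For zero modes, $M$ and $d$ do not depend on time, and only the last two components need the weight. We define
\begin{equation*}
|V|_M=|V_1|+M|(V_2,V_3)|.
\end{equation*}

\begin{proposition}\label{linzero}
Let $k=0$. Then $|V(t)|_M\lesssim e^{-cd(t-\tau)}|V(\tau)|_M$ for $t\geq\tau$.
\end{proposition}

Both propositions are proved in Section \ref{app}.

\section{Nonlinear Estimates}
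\subsection{Norms and the bootstrap argument}
On bounded time intervals the system for $V$ is uniformly parabolic. By the standard local theory it has a unique maximal solution, which lies in $C([0,T];H^N)\cap L^2(0,T;H^{N+1})$ for every $T<T_*$. Moreover $T_*=\infty$ unless $\|V\|_{W^{1,\infty}}$ becomes unbounded in finite time.

Fix $T<T_*$; all time norms are taken over $[0,T]$. Let
\begin{equation*}
W=e^{\delta\lambda^{1/3}t\mathbf{1}_{k\neq0}}|V|,\qquad W_2=e^{\delta\lambda^{1/3}t\mathbf{1}_{k\neq0}}|V_2|.
\end{equation*}
At each frequency we define
\begin{equation*}
[V](\xi)=\left\{\begin{array}{ll}
\|wW\|_{L^\infty_t}+\|d\,wW\|_{L^1_t}+(\vartheta^2+\Lambda)\|W_2\|_{L^1_t},&k\neq0,\\[2mm]
\big\||V|_M\big\|_{L^\infty_t}+\big\|d\,|V|_M\big\|_{L^1_t},&k=0.
\end{array}\right.
\end{equation*}
The top-order norm and the lower-order norm of the zero mode are
\begin{equation*}
\mathcal{X}(T)=\big\|\jp{\xi}^{N-1}[V]\big\|_{L^2_\xi},\qquad\mathcal{Z}(T)=\big\|\jp{\xi}^{N-3}\mathbf{1}_{k=0}[V]\big\|_{L^2_\xi}.
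\end{equation*}
For fixed $\nu,\mu$, the weights $w$ and $M$ are bounded, by \eqref{Ma}. Also $d\leq C_T\jp{\xi}^2$ and $\partial_tV\in L^2(0,T;H^{N-1})$. Hence $\mathcal{X}$ and $\mathcal{Z}$ are finite, and they are continuous in $T$ by dominated convergence.

\begin{proposition}\label{boot}
For all $\nu,\mu\in(0,1]$ and $0\leq T<T_*$,
\begin{align}
\mathcal{X}&\lesssim\mu^{-\frac13}\epsilon+\lambda^{-\frac23}\mathcal{X}^2+\lambda^{-\frac23}\mu^{-\frac13}\mathcal{Z}\mathcal{X},\label{bootX}\\
\mathcal{Z}&\lesssim\epsilon+\lambda^{-\frac13}\mathcal{X}^2+\lambda^{-\frac23}\mu^{-\frac13}\mathcal{Z}^2.\label{bootZ}
\end{align}
\end{proposition}

\subsection{Preliminary lemmas}
For $\xi=\xi'+\xi''$, define
\begin{equation*}
I(\xi',\xi'')=\int_0^Te^{\delta\lambda^{1/3}t}M|G|\dd t\quad\text{if }k\neq0,\qquad I(\xi',\xi'')=\int_0^T|G|_M\dd t\quad\text{if }k=0.
\end{equation*}

\begin{lemma}\label{duh}
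We have
\begin{equation*}
[V](\xi)\lesssim M(0,\xi)|V(0,\xi)|+\int I(\xi',\xi-\xi')\dd\xi'.
\end{equation*}
\end{lemma}
\begin{proof}
Apply Propositions \ref{linneq} and \ref{linzero} in Duhamel's formula, and use Minkowski's inequality. For $k\neq0$ we have $\delta\lambda^{\frac13}\leq d/8$, and $\int_\tau^\infty d\,e^{-\frac18\int_\tau^td}\dd t\leq8$. For $k=0$, the projection $\mathbb{P}$ acts only on the last two components, so $|\mathbb{P}F|_M\leq|F|_M$.
\end{proof}

Let $\hi$ and $\lo$ be the longer and the shorter of $\xi',\xi''$, and let $\Pi=[V](\xi')\,[V](\xi'')$.

\begin{lemma}\label{basic}
At every frequency,
\begin{equation}\label{b1}
\|W\|_{L^\infty_t}+\lambda^{\frac12}\|rW\|_{L^2_t}+\Lambda\|W_2\|_{L^1_t}\lesssim[V].
\end{equation}
If at least one of $k',k''$ is nonzero, then
\begin{equation}\label{b2}
\int_0^T(r+R_\mu)W'W''\dd t\lesssim\lambda^{-\frac23}\Pi.
\end{equation}
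\end{lemma}
\begin{proof}
The second term in \eqref{b1} is bounded by interpolation, since $d\geq\lambda r^2$. The third term needs an argument only for $k=0$. It vanishes on mean modes. If $l\neq0$, then $|V_2|\leq\frac\kappa r|(V_2,V_3)|$ by incompressibility, so $\Lambda|V_2|\lesssim d\,|V|_M$ by \eqref{Md}.

For \eqref{b2}, use $r+R_\mu\leq(r'+R_\mu')+(r''+R_\mu'')$. By symmetry it suffices to consider the first summand. If $k'\neq0$, Lemma \ref{mult}(c) bounds its contribution by $C\lambda^{-\frac23}\|d'W'\|_{L^1_t}\|W''\|_{L^\infty_t}$. If $k'=0$, then $R_\mu'=0$ and $k''\neq0$. The contribution is then at most $\|r'W'\|_{L^2_t}\|W''\|_{L^2_t}\lesssim\lambda^{-\frac12}\lambda^{-\frac16}\Pi$.
\end{proof}

\subsection{Interactions involving a nonzero mode}
Assume $(k',k'')\neq(0,0)$. We claim that
\begin{equation}\label{C1}
I\lesssim\left\{\begin{array}{ll}
\lambda^{-\frac23}\mu^{-\frac13}\jp{\lo}^6\,\Pi,&\text{if }k'=0\text{ and }\lo=\xi',\\[1mm]
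\lambda^{-\frac23}\jp{\lo}^6\,\Pi,&\text{otherwise}.
\end{array}\right.
\end{equation}
We have $\mathbf{1}_{k\neq0}\leq\mathbf{1}_{k'\neq0}+\mathbf{1}_{k''\neq0}$, so \eqref{G} gives $I\lesssim I_1+I_2+I_3$, where
\begin{equation*}
I_1=\int_0^T(\kappa M+r)W'W''\dd t,\quad I_2=\int_0^TrM_2W_2'W''\dd t,\quad I_3=\int_0^TrM_1W_2'W''\dd t.
\end{equation*}

\noindent\textbf{Treatment of $I_1$ and $I_2$}

\noindent By \eqref{Ma} and \eqref{b2}, $I_1\lesssim\lambda^{-\frac23}\Pi$. By \eqref{Ma} and \eqref{b1},
\begin{equation*}
I_2\lesssim\lambda^{-\frac23}\Lambda\|W_2'\|_{L^1_t}\|W''\|_{L^\infty_t}\lesssim\lambda^{-\frac23}\Pi.
\end{equation*}

\noindent\textbf{Treatment of $I_3$}

\noindent This term vanishes unless $k\neq0$ and $\kappa'\neq0$. There are three cases.

\emph{Case 1: $k'\neq0$.} We have $\vartheta/\vartheta'\lesssim\jp{\lo}^2$. Indeed, if $\lo=\xi'$, then $\vartheta/\vartheta'\leq\kappa'$. If $\lo=\xi''$, then $|k|/|k'|$ and $\kappa'/\kappa$ are both $O(\jp{\xi''})$. Hence \eqref{Ma} gives
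\begin{equation*}
I_3\lesssim\lambda^{-\frac23}\jp{\lo}^4(\vartheta')^2\|W_2'\|_{L^1_t}\|W''\|_{L^\infty_t}\lesssim\lambda^{-\frac23}\jp{\lo}^4\Pi.
\end{equation*}

\emph{Case 2: $k'=0$ and $\hi=\xi'$.} We have $rM_1\leq(r+R_\mu)n$. If $t\geq t_c$, then $n=1$. If $0\leq t<t_c$, then $r\leq|\xi|\leq2|\xi'|$, and \eqref{div} gives
\begin{equation*}
nW_2'\lesssim\frac{|\xi'|}{\kappa}\,\frac{\kappa'}{|\xi'|}W'\lesssim\jp{\xi''}W'.
\end{equation*}
Thus $I_3\lesssim\lambda^{-\frac23}\jp{\lo}\Pi$ by \eqref{b2}.

\emph{Case 3: $k'=0$ and $\lo=\xi'$.} Write $rM_1=R_\mu M_0+rM_0$. The first summand is at most $2R_\mu r/\kappa\leq2\mu^{-\frac13}r$, and is covered by \eqref{b2}.

If $\vartheta\leq\mu^{\frac13}$, then \eqref{Ma} gives $rM_0\lesssim\mu^{\frac23}\lambda^{-\frac23}\leq\mu^{-\frac13}\Lambda\lambda^{-\frac23}$, and we argue as for $I_2$. If $\vartheta\geq\mu^{\frac13}$, then Lemma \ref{mult}(b),(c) gives
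\begin{equation*}
rM_0\leq\mu^{-\frac13}r\vartheta M_0\lesssim\mu^{-\frac13}\lambda^{-\frac23}\jp{\xi'}^6d''w'',
\end{equation*}
and we use $\|W'\|_{L^\infty_t}\|d''w''W''\|_{L^1_t}\leq\Pi$. This proves \eqref{C1}.

\medskip
When two nonzero modes produce a zero mode, a better bound holds at the cost of two derivatives. In this case $Mr\lesssim\jp{\xi}^2$ and $\|W'\|_{L^1_t}\leq\lambda^{-\frac13}[V](\xi')$. Therefore
\begin{equation}\label{C2}
I\lesssim\lambda^{-\frac13}\jp{\xi}^2\,\Pi\qquad\text{if }k'=-k''\neq0.
\end{equation}

\subsection{Interactions of zero modes}
Assume $k'=k''=0$. We claim that
\begin{equation}\label{C3}
I\lesssim\big((\lambda\Lambda)^{-\frac12}+\lambda^{-\frac23}\big)\jp{\lo}^4\,\Pi\lesssim\lambda^{-\frac23}\mu^{-\frac13}\jp{\lo}^4\,\Pi.
\end{equation}
The second inequality holds because $\lambda^{\frac23}\mu^{\frac13}\leq\lambda^{\frac23}\Lambda^{\frac13}\leq(\lambda\Lambda)^{\frac12}$.

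Suppose first that $\lo$ is not a mean mode. By \eqref{Md},
\begin{equation*}
\|V(\lo)\|_{L^1_t}\lesssim\Lambda^{-1}\jp{\lo}^2[V](\lo),\qquad\|V(\lo)\|_{L^2_t}\lesssim\Lambda^{-\frac12}\jp{\lo}[V](\lo).
\end{equation*}
By \eqref{G} and \eqref{Ma}, $|G|_M\lesssim(|\hi|+\Lambda\lambda^{-\frac23})|V(\hi)||V(\lo)|$. We estimate the first summand in $L^2_t\times L^2_t$, using \eqref{b1}, and the second in $L^\infty_t\times L^1_t$. This gives \eqref{C3}.

Suppose now that $\lo=(0,\eta^{\mathrm{lo}},0)$. Recall that $V_2$ vanishes on mean modes. If $\hi$ is also a mean mode, then $G=0$. Otherwise $l\neq0$, and by incompressibility the terms in $G$ have the form
\begin{equation*}
l\,f_3(\lo)\,g(\hi)\qquad\text{or}\qquad\eta^{\mathrm{lo}}f_2(\hi)\,g(\lo),\qquad f,g\in\{U,B\}.
\end{equation*}
In particular, the last two components of $G$ do not involve $V_1(\hi)$. Lemma \ref{mult}(b) therefore gives
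\begin{equation*}
|G|_M\lesssim\jp{\lo}^4|V(\lo)|\,|l|\,|V(\hi)|_M.
\end{equation*}
Since $|l|\lesssim(\lambda\Lambda)^{-\frac12}d(\hi)$ by \eqref{Md}, we again obtain \eqref{C3}.

\subsection{Conclusion of bootstrap argument}
\begin{proof}[Proof of Proposition \ref{boot}]
We use Lemma \ref{duh}. By Lemma \ref{mult}(a), the initial datum contributes $O(\mu^{-\frac13}\epsilon)$ to $\mathcal{X}$ and $O(\epsilon)$ to $\mathcal{Z}$.

For the nonlinear terms we use $\jp{\xi}\lesssim\jp{\hi}$ and Young's inequality, with the low-frequency factor in $L^1_\xi$. Since $\jp{\xi}^{-2}\in L^2_\xi$ and $N-3\geq8$,
\begin{equation*}
\big\|\jp{\xi}^6[V]\big\|_{L^1_\xi}\lesssim\mathcal{X},\qquad\big\|\jp{\xi}^6\mathbf{1}_{k=0}[V]\big\|_{L^1_\xi}\lesssim\mathcal{Z}.
\end{equation*}
In \eqref{C1} and \eqref{C3}, the factor $\mu^{-\frac13}$ occurs only when $\lo$ is a zero mode. This gives \eqref{bootX}. A zero mode is produced either by two nonzero modes or by two zero modes, so \eqref{C2} and \eqref{C3} give \eqref{bootZ}.
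\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\mathcal{E}=\mathcal{X}+\mu^{-\frac13}\mathcal{Z}$. Since $\mu^{-\frac13}\leq\lambda^{-\frac13}$, Proposition \ref{boot} gives
\begin{equation*}
\mathcal{E}(T)\leq C\mu^{-\frac13}\epsilon+C\lambda^{-\frac23}\mathcal{E}(T)^2.
\end{equation*}
We may take $C$ so large that also $\mathcal{E}(0)\leq C\mu^{-\frac13}\epsilon$. By assumption $\mu^{-\frac13}\epsilon\leq\epsilon_0\lambda^{\frac23}$. If $4C^2\epsilon_0<1$, continuity gives $\mathcal{E}(T)\leq2C\mu^{-\frac13}\epsilon$ for all $T<T_*$. Hence $T_*=\infty$, and the bound holds with $T=\infty$.

The estimates \eqref{est} follow. For the inviscid damping in \eqref{est1}, use \eqref{div} and $\kappa/r\lesssim\jp{\xi}^2/\jp{t}$ for $k\neq0$. For the last term in \eqref{est2}, use $d\gtrsim\Lambda r^{-2}$.

Finally, for almost every zero mode we have $d>0$, and the source is integrable in time by the estimates above. Proposition \ref{linzero} then shows that $V(t,\xi)\to0$. By dominated convergence, $\|V_0(t)\|_{H^{N-1}}\to0$.
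\end{proof}

\section{Appendix}\label{app}
We prove Propositions \ref{linneq} and \ref{linzero}. Let $h=|V_2|$ and $a=r^{-2}\ddt r^2$. From \eqref{lin},
\begin{equation}\label{E}
\ddt|V|\leq h-\lambda r^2|V|.
\end{equation}
The second components solve a closed system,
\begin{equation}\label{two}
\dot U_2=i\omega B_2-(a+\nu r^2)U_2,\qquad\dot B_2=i\omega U_2-\mu r^2B_2.
\end{equation}
It gives the identities
\begin{align}
\ddt h^2&=-2(a+\nu r^2)|U_2|^2-2\mu r^2|B_2|^2,\label{h2}\\
\ddt\operatorname{Im}(U_2\bar B_2)&=\omega\big(|B_2|^2-|U_2|^2\big)-\big(a+(\nu+\mu)r^2\big)\operatorname{Im}(U_2\bar B_2).\label{mix}
\end{align}

For $k\neq0$ we have $r^2=\kappa^2+k^2(t-t_c)^2$. Thus $a$ has the sign of $t-t_c$, and
\begin{equation*}
|\dot r|\leq|k|,\qquad|a|\leq\frac{2|k|}{r},\qquad|\dot a|\leq\frac{2k^2}{r^2},\qquad\int_Jr^{-2}\dd t\leq\frac{\pi}{|k|\min_Jr}
\end{equation*}
for every interval $J$. By \eqref{h2},
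\begin{equation}\label{mono}
r^2h\,e^{\lambda\int r^2}\ \text{ is nonincreasing for }t\leq t_c,\qquad h\,e^{\lambda\int r^2}\ \text{ is nonincreasing for }t\geq t_c.
\end{equation}

For $\omega\neq0$ we also use the corrected velocity $\tilde U=U+(i\omega)^{-1}B_2e_1$. It satisfies
\begin{equation}\label{corr}
\dot{\tilde U}=i\omega B+\frac{2kU_2}{r^2}\xi_t-\nu r^2\tilde U+\frac{(\nu-\mu)r^2}{i\omega}B_2e_1,\qquad\dot B=i\omega\tilde U-\mu r^2B,
\end{equation}
and $\xi_t\cdot\tilde U=kB_2/(i\omega)$.

The first lemma is an inviscid damping estimate that is uniform in $\omega$.

\begin{lemma}\label{ID}
If $k\neq0$, then $\displaystyle\int_\tau^\infty h\dd t\lesssim\frac{r_\tau+R_\mu}{|k|}\,n(\tau)\,h(\tau)$.
\end{lemma}
\begin{proof}
\textbf{Case 1. $\tau\geq t_c$.} The function $h$ is nonincreasing. Within a time $2R_\mu/|k|$ we have $r\geq2R_\mu$. From then on $\mu r^2\geq a$, so $r^2h$ is nonincreasing by \eqref{h2}. Integrating over the two periods gives the claim.

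\textbf{Case 2. $\tau<t_c$.} Normalize $h(\tau)=\kappa/r_\tau$. We must show that $\int_\tau^\infty h\lesssim(r_\tau+R_\mu)/|k|$. By \eqref{mono}, $h\leq\kappa r_\tau/r^2$ on $[\tau,t_c]$, so this interval contributes $O(r_\tau/|k|)$. If $\kappa\geq R_\mu$, we conclude by applying Case 1 at time $t_c$.

Assume therefore $\kappa<R_\mu$, and put $Q=1+r_\tau/R_\mu$. We will show that
\begin{equation}\label{claim}
h\lesssim Q+\frac{\kappa r_\tau}{r^2}\qquad\text{for }t\geq t_c.
\end{equation}
This suffices. Indeed, let $t_2>t_c$ be the time at which $r=2R_\mu$. Then $\int_{t_c}^{t_2}h\lesssim(QR_\mu+r_\tau)/|k|$ and $h(t_2)\lesssim Q$, and Case 1 applies at time $t_2$.

Let $R_\Lambda=(|k|/\Lambda)^{\frac13}$. Let $t_0$ be the first time in $[\tau,t_c]$ at which $r\leq2R_\Lambda$. Let $t_1$ be the first time in $[t_0,t_c]$ at which $|\omega|r\leq2|k|$. If there is no such time, we take $t_0=t_c$ or $t_1=t_c$, respectively.

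We first check that $(rh)(t_0)\lesssim\kappa Q$. If $\Lambda=\mu$, this follows from \eqref{mono}, because $r_{t_0}=\min\{r_\tau,2R_\mu\}$. If $\Lambda=\nu$, then $a+\nu r^2\geq0$ on $[\tau,t_0)$, so both $h$ and $r$ are nonincreasing there.

If $t_0<t_1$, then $2|k|/|\omega|\leq r\leq2R_\Lambda$ on $[t_0,t_1]$. On this interval we use the energy of \cite{D24,WZ26},
\begin{equation*}
E=r^2\Big(h^2-\frac{a}{\omega}\operatorname{Im}(U_2\bar B_2)\Big).
\end{equation*}
Here $|a|\leq|\omega|$, so $E\approx r^2h^2$. When we differentiate using \eqref{h2} and \eqref{mix}, the terms $ar^2(|B_2|^2-|U_2|^2)$ cancel, and we get
\begin{equation*}
\dot E\lesssim\Big(\frac{k^2}{|\omega|r^2}+\Lambda r^2\Big)E.
\end{equation*}
The coefficient has bounded integral over $[t_0,t_1]$. Hence $(rh)(t_1)\lesssim\kappa Q$.

If $|\omega|\kappa>2|k|$, then $t_1=t_c$ and $h(t_c)\lesssim Q$, so \eqref{claim} follows from \eqref{mono}. Otherwise $|\omega|r_{t_1}\leq2|k|$. By \eqref{mono}, $h\lesssim\kappa Qr_{t_1}/r^2$ on $[t_1,t_c]$. Moreover,
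\begin{equation}\label{small}
|\omega|\int_{\mathbb{R}}\frac{\kappa Qr_{t_1}}{r^2}\dd t\lesssim Q.
\end{equation}
The equation for $B_2$ now gives $|B_2(t_c)|\lesssim Q$. For $t\geq t_c$, set
\begin{equation*}
p=U_2(t_c)\,\frac{\kappa^2}{r^2}\,e^{-\nu\int_{t_c}^tr^2},\qquad\text{so that}\qquad|p|\lesssim\frac{\kappa}{r^2}\min\{r_\tau,Qr_{t_1}\}.
\end{equation*}
The pair $(U_2-p,B_2)$ solves \eqref{two} with source $(0,i\omega p)$ and datum $(0,B_2(t_c))$. The flow of \eqref{two} is a contraction for $t\geq t_c$. By \eqref{small}, this pair stays $O(Q)$, which proves \eqref{claim}.
\end{proof}

The second lemma captures the magnetic damping, by a mixed term of the kind used in hypocoercivity. Fix $C_0$ so large that $|l|\geq C_0|k|$ and $\kappa\neq0$ imply $|\omega|\gtrsim\kappa$ and $|a|\leq|\omega|/8$. This is possible because $|a|\leq2\vartheta$.

\begin{lemma}\label{MD}
Let $|l|\geq C_0|k|$ and $\kappa\neq0$. For every solution of \eqref{two} and $s\leq t$,
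\begin{align*}
(r^2h)(t)&\lesssim(r^2h)(s)\,e^{-c\int_s^t(\gamma+\lambda r^2)}&&\text{if }k\neq0\text{ and }t\leq t_c,\\
h(t)&\lesssim h(s)\,e^{-c\int_s^t(\gamma+\lambda r^2)}&&\text{if }k=0\text{ or }s\geq t_c.
\end{align*}
\end{lemma}
\begin{proof}
If $\mu\geq\nu$, let $(f,g)=(B_2,U_2)$ and $\varsigma=1$. Otherwise let $(f,g)=(U_2,B_2)$ and $\varsigma=-1$. Define
\begin{equation*}
H=h^2+\frac{\varsigma\gamma}{10\,\omega}\operatorname{Im}(U_2\bar B_2).
\end{equation*}
Since $\gamma\leq|\omega|/2$, we have $H\approx h^2$. Since $|\dot\gamma|\leq|a|\gamma$, the identities \eqref{h2} and \eqref{mix} give
\begin{equation*}
\dot H\leq-2a|U_2|^2-2\Lambda r^2|f|^2-2\lambda r^2|g|^2+\frac{\gamma}{10}\Big(|f|^2-|g|^2+2\beta|f||g|+\frac18h^2\Big).
\end{equation*}
Now $2\beta|f||g|\leq\frac14|g|^2+4\beta^2|f|^2$ and $\gamma(1+\beta^2)=\Lambda r^2$. Therefore
\begin{equation*}
\dot H\leq-2a|U_2|^2-\Big(\lambda r^2+\frac{\gamma}{20}\Big)h^2.
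\end{equation*}
This proves the claim when $a\geq0$. When $a\leq0$, we have $2aH-2a|U_2|^2\leq\gamma h^2/80$, and we differentiate $r^4H$ instead.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linzero}]
Mean modes solve the heat equation, so let $l\neq0$, and take $\tau=0$. The pairs $V_2$ and $V_3$ solve \eqref{two} with $a=0$. By Lemma \ref{MD}, they decay like $e^{-cdt}$.

The pair $V_1$ solves the same system with a source of size $h$. By \eqref{corr}, the pair $(\tilde U_1,B_1)$ solves it with a source of size at most $\beta h$. We use the first form if $\beta\geq1$ and the second if $\beta\leq1$. This gives
\begin{equation*}
|V_1(t)|\lesssim e^{-cdt}\Big(|V(0)|+t\min\{1,\beta\}\frac\kappa r\,|(V_2,V_3)(0)|\Big).
\end{equation*}
The claim follows from the last bound in \eqref{Md}, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linneq}]
It suffices to prove, for all $\nu,\mu\in(0,1]$ and $|V(\tau)|=1$, that
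\begin{equation}\label{goal}
\sup_{t\geq\tau}w|V|+(\vartheta^2+\Lambda)\int_\tau^\infty h\dd t\lesssim M(\tau).
\end{equation}
Indeed, $e^{\frac\lambda2\int_\tau^tr^2}V$ solves \eqref{lin} with diffusivities $\nu-\frac\lambda2$ and $\mu-\frac\lambda2$, and this change alters $w$, $M$ and $\Lambda$ by bounded factors. Moreover $\int_\tau^tr^2\geq k^2(t-\tau)^3/12$, which implies $\frac\lambda2\int_\tau^tr^2\geq\frac14\int_\tau^td-C$.

\medskip
\noindent\textbf{Step 1.} We show that $\vartheta^2\int_\tau^\infty h\lesssim1+M_1(\tau)$.

By Lemma \ref{ID} and \eqref{div}, $\vartheta^2\int_\tau^\infty h\lesssim\vartheta n(\tau)(1+R_\mu/r_\tau)$. This is enough if $r_\tau\leq R_1$ or $\tau\geq t_c$.

Otherwise let $s=\tau+r_\tau/(2|k|)$. On $[\tau,s]$ we have $r_\tau/2\leq r\leq3r_\tau/2$, so \eqref{mono} gives $h\leq4h(\tau)e^{-\lambda r_\tau^2(t-\tau)/4}$. Hence
\begin{equation*}
\vartheta\int_\tau^sh\dd t\lesssim\frac{R_1^3}{r_\tau^3}\leq1,\qquad h(s)\lesssim\frac{h(\tau)}{(1+r_\tau/R_1)^2}.
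\end{equation*}
We conclude by applying Lemma \ref{ID} at time $s$.

\medskip
\noindent\textbf{Step 2.} We show that $\sup|V|+\Lambda\int_\tau^\infty h\lesssim M(\tau)$.

If $|l|\leq C_0|k|$, then $\vartheta\approx1$, and this follows from Step 1 and \eqref{E}. So let $|l|\geq C_0|k|$. We first prove
\begin{equation}\label{uncut}
\sup_{t\geq\tau}|V|+\Lambda\int_\tau^\infty h\dd t\lesssim1+\Lambda\,\frac{r_\tau+R_\mu}{\kappa}.
\end{equation}
Split $[\tau,\infty)$ into at most four consecutive intervals, according to the signs of $t-t_c$ and $\beta-1$. Let $s$ denote the left endpoint of the interval under consideration, and let $P=rh/\kappa\leq|V|$.

\emph{(i) The interval where $t\leq t_c$ and $\beta\geq1$.} Here $s=\tau$ and $\gamma r^2\gtrsim\kappa^2/\Lambda$. By Lemma \ref{MD},
\begin{equation*}
\int h\lesssim\frac{\Lambda}{\kappa^2}\int\gamma r^2h\lesssim\frac{\Lambda r_\tau}{\kappa}.
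\end{equation*}
By \eqref{E}, $|V|\lesssim1+\Lambda r_\tau/\kappa$ on this interval. If $\Lambda=\nu$, then also $P\leq1$, because $\nu r^2\geq|\omega|\geq|a|$ makes $h$ nonincreasing.

\emph{(ii) The two intervals where $\beta\leq1$.} Here $\gamma\approx\Lambda r^2$, and on each interval
\begin{equation*}
\int\Lambda r^2h\lesssim h(s).
\end{equation*}
After $t_c$ this is immediate from Lemma \ref{MD}. Before $t_c$ it follows from Lemma \ref{MD} and $\int_s^tr^2\geq\frac14r_s^2(t-s)$. Since $|\omega|\gtrsim1$, we have $|(\tilde U,B)|\approx|V|$, and \eqref{corr} gives
\begin{equation*}
\ddt|(\tilde U,B)|\lesssim\frac{k^2}{r^2}|(\tilde U,B)|+\Lambda r^2h.
\end{equation*}
Thus $\sup|V|+\Lambda\int h\lesssim|V(s)|$ on each of these intervals.

We also have $P\lesssim P(s)$ there. To see this, recall that \eqref{two} is closed, and apply the last bound to the solution whose datum at time $s$ has the same second components and is parallel to the projection of $e_2$ onto $\xi_s^\perp$. That datum has norm $P(s)$.

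\emph{(iii) The interval where $t\geq t_c$ and $\beta\geq1$.} Let $s_1=s+r_s/|k|$. On $[s,s_1]$ we have $r\approx r_s$ and $\gamma\approx\omega^2/(\Lambda r_s^2)$. By Lemma \ref{MD},
\begin{equation*}
\int_s^{s_1}h\lesssim\frac{\Lambda r_s^2}{\omega^2}h(s),\qquad h(s_1)\lesssim\frac{\Lambda r_s|k|}{\omega^2}h(s).
\end{equation*}
Applying Lemma \ref{ID} at time $s_1$, we get
\begin{equation*}
\int_s^\infty h\lesssim\frac{\Lambda\kappa(r_s+R_\mu)}{\omega^2}P(s).
\end{equation*}
If $s=\tau$, this is bounded by the right side of \eqref{uncut}. If $s>\tau$, then $\Lambda r_s^2=|\omega|$ or $r_s=\kappa$, and in both cases $\int_s^\infty h\lesssim(1+\Lambda R_\mu/\kappa)P(s)$. When $\Lambda=\mu$, we have $\Lambda R_\mu/\kappa\leq1$ and $P(s)\leq|V(s)|\lesssim1+\Lambda r_\tau/\kappa$. When $\Lambda=\nu$, we have $P(s)\lesssim1$ by (i) and (ii). Together with \eqref{E}, this proves \eqref{uncut}.

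If $r_\tau\leq2R_2$, the right side of \eqref{uncut} is $O(1+M_2(\tau))$. Let $r_\tau>2R_2$. As long as $r\geq2R_2$, \eqref{div} gives $h\leq\frac18\lambda r^2|V|$. By \eqref{E}, $|V|$ then decays at the rate $\frac78\lambda r^2$, and $\int h\leq1$ over this period. If $r$ first reaches $2R_2$ at a time $s$, then
\begin{equation*}
\lambda\int_\tau^sr^2\geq\frac{\lambda(r_\tau^3-8R_2^3)}{3|k|}\geq\frac13\Big(\frac{r_\tau^3}{R_2^3}-8\Big).
\end{equation*}
Hence $|V(s)|\lesssim(1+r_\tau/R_2)^{-2}$. Applying \eqref{uncut} from time $s$ gives the bound $1+M_2(\tau)$.

\medskip
\noindent\textbf{Step 3.} We show that $\vartheta M_0|V|\lesssim M(\tau)$.

For $t\geq t_c$ we have $\vartheta M_0\leq1$, and Step 2 applies. For $\tau\leq t<t_c$, \eqref{E} and \eqref{mono} give
\begin{equation*}
|V(t)|\leq e^{-\lambda\int_\tau^tr^2}\Big(1+\kappa r_\tau\int_\tau^tr^{-2}\Big)\lesssim\frac{r_\tau}{\vartheta r_t}\,e^{-(r_\tau^3-r_t^3)/(3R_1^3)}\lesssim\frac{r_\tau}{\vartheta r_t}\Big(\frac{1+r_t/R_1}{1+r_\tau/R_1}\Big)^2.
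\end{equation*}
Since $n\approx r/\kappa$ before $t_c$, this yields $\vartheta M_0(t)|V(t)|\lesssim M_0(\tau)$. Steps 1--3 prove \eqref{goal}.
\end{proof}

\end{document}
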